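\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\SB}{\operatorname{SB}}

\begin{document}

\title[Counting Periodic Orbits in Magnetic Fields]{Counting Periodic Orbits
in Symplectic Magnetic Fields by Rescaling the Action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary: 37J46; Secondary: 53D25, 58E05}

\begin{abstract}
A theorem of Ginzburg and Kerman states that a charge on a closed manifold,
in a symplectic magnetic field compatible with the metric, has at least as
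many periodic orbits of each small energy as the sum of Betti numbers of the
manifold, if the orbits are non-degenerate. We give a short, self-contained
proof of this theorem and of its counterpart for a Hamiltonian near a
Morse--Bott symplectic minimum.

When small loops are magnified about their centers, the action functional
converges to a functional which is diagonal in Fourier modes. One application
of the implicit function theorem then reduces both problems to the ordinary
Morse inequalities on a projective bundle. The resulting estimate is the
stronger one that Ginzburg and Kerman conjectured.
\end{abstract}

\maketitle

\section{Introduction}

A slow charged particle in a non-degenerate magnetic field compatible with
the metric travels along small, nearly closed circles. To first approximation
such a circle is determined by its center and by a complex tangent line at
the center. On a closed manifold $M$ of dimension $2m$ the circles are thus
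parametrized by a $\CP^{m-1}$-bundle over $M$, and one expects the topology
of this bundle to force some of them to close up exactly.

Ginzburg and Kerman, \cite{GK1}, proved that a low energy level whose
periodic orbits are non-degenerate carries at least $\SB(M)$ of them, where
$\SB$ is the sum of Betti numbers. They conjectured that there are in fact
$m\SB(M)$. The purpose of this paper is to give a simpler proof of their
theorem. The proof yields the conjectured bound as well (Theorem
\ref{thm:magnetic}). As in \cite{GK1}, we treat the magnetic problem as a
special case of the problem of periodic orbits near a symplectic minimum of
a Hamiltonian (Theorem \ref{thm:min}).

Earlier arguments begin by dilating a neighborhood of the minimum in the
normal directions. The rescaled flows converge, but the rescaled symplectic
forms do not, so the limit is not Hamiltonian in the usual sense. In
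\cite{GK1} this is handled by a Morse--Bott function on the energy level,
taken from \cite{Gi}. A refinement of the Morse--Bott inequalities and a
case analysis by Euler characteristic complete the count. Kerman, \cite{Ke},
who treats possibly degenerate orbits, starts instead from Bottkol's
decomposition of the perturbed vector field, \cite{Bo}. He then builds an
invariant function and shows, by a separate non-degeneracy argument, that its
critical points are periodic orbits. A normal form of Bottkol's type also
underlies the recent bifurcation theorem of Benedetti, Bimmermann and Sanjay,
\cite{BBS}.

We magnify each loop about its own center, in \emph{all} directions, and keep
the center as a parameter. Then the action functional itself has a limit, and
the limit can be written down in Fourier coefficients. The only operator to
be inverted is diagonal, apart from one $2\times 2$ block. Since we restrict
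the action functional from the outset, the reduced function automatically
detects periodic orbits. No symplectic neighborhood theorem, normal form or
Morse--Bott theory is needed, and no result of the papers just cited is used.

The tools are classical. Reduction to a function on a space of unperturbed
orbits goes back to Weinstein and Moser, \cite{We1,Mo}, and the loop space
version of it is Weinstein's, \cite{We2}. The period appears as a Lagrange
multiplier as in Rabinowitz's work, \cite{Ra}. Our coordinates on the space
of small loops are, with exponential charts in place of Darboux charts, those
that Ginzburg and Kerman, following \cite{We3}, used for a minimax argument
in \cite{GK2}. The contribution of this paper is to combine these coordinates
with the rescaling so as to obtain the whole count in one step.

Without compatibility, much less is known about the number of orbits. For the
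existence of one orbit on every low energy level we refer the reader to
\cite{GG,Us} in the case of a symplectic minimum, and to \cite{ABM} in the
case of an arbitrary non-zero magnetic field.

\section{Counting periodic orbits of low energy}

\subsection{Orbits near a symplectic minimum.}
\label{sec:min}
Let $H$ be a smooth function on a symplectic manifold $(W,\omega)$, and
define its Hamiltonian vector field $X$ by $i_X\omega=-dH$. Suppose that $H$
has a Morse--Bott non-degenerate minimum, with value zero, along a closed
symplectic submanifold $M$ of codimension $2m>0$. Let $\nu$ be the symplectic
orthogonal complement to $TM$ in $TW|_M$. For $q\in M$ define
$A_q\colon\nu_q\to\nu_q$ by
$$
\omega(y,A_qy')=d^2_qH(y,y').
$$
This operator is invertible and skew-symmetric for the inner product
$d^2_qH$. Hence its eigenvalues are $\pm i\lambda_1,\ldots,\pm i\lambda_m$
with $\lambda_j>0$. We call the $\lambda_j$ the eigenvalues of $d^2_qH$ with
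respect to $\omega$.

Suppose that at each $q$ they are all equal, and denote the common value,
which may depend on $q$, by $2\pi a(q)$. Then $A^2=-(2\pi a)^2$, the function
$a$ is smooth, and $J=A/(2\pi a)$ is a complex structure on $\nu$ compatible
with $\omega$. With $|y|^2=\omega(y,Jy)$ we have
\begin{equation}
\label{eq:hessian}
\tfrac12\, d^2_qH(y,y)=\pi a(q)|y|^2,\qquad y\in\nu_q .
\end{equation}
The circle acts freely on the unit sphere bundle $S\nu$ by complex
multiplication. The quotient $P\nu=S\nu/S^1$ is a $\CP^{m-1}$-bundle over
$M$.

Periodic orbits are counted geometrically: iterations and time shifts do not
give new orbits. An orbit is \emph{non-degenerate} if $1$ is not an
eigenvalue of its linearized Poincar\'e map within the energy level. For a
field $\F$ we set $\SB(N;\F)=\dim H^*(N;\F)$, and $\SB(N)=\SB(N;\R)$.

\begin{Theorem}
\label{thm:min}
Suppose that at each point of $M$ the eigenvalues of $d^2H$ with respect to
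$\omega$ coincide. Then the following holds for all sufficiently small
$\eps>0$. If the periodic orbits on $\{H=\eps^2\}$ are non-degenerate, then
for every field $\F$ their number is at least
$$
\SB(P\nu;\F)=m\SB(M;\F).
$$
In particular, it is at least $\SB(S\nu/S^1)$, and it is at least
$\SB(S\nu)/2+1$ when the circle bundle $S\nu\to S\nu/S^1$ is non-trivial.
\end{Theorem}

\begin{Remark}
The last sentence contains \cite[Theorem 2.1]{GK1}. The bound $m\SB(M)$ is
the conjecture of \cite[Remark 2.2]{GK1}.
\end{Remark}

\subsection{Orbits of a charge in a symplectic magnetic field.}
\label{sec:magn}
Now let $(M,g)$ be a closed Riemannian manifold of dimension $2m$ with a
symplectic form $\sigma$. The motion of a charge in the field $\sigma$ is the
Hamiltonian flow of $H(q,p)=|p|^2/2$ on $W=T^*M$ for the form $\omega$
obtained by adding the pull-back of $\sigma$ to $dp\wedge dq$. We call
$\sigma$ \emph{conformally compatible} with $g$ if
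$$
\sigma(u,u')=b\,g(Iu,u')
$$
for a positive function $b$ and a $g$-orthogonal almost complex structure
$I$. The case $b=1$ is the usual compatibility condition,
$g=\sigma(\cdot,I\cdot)$, which holds for instance on a K\"ahler manifold.

\begin{Theorem}
\label{thm:magnetic}
Let $\sigma$ be conformally compatible with $g$, and let $\eps>0$ be
sufficiently small. If the periodic orbits on $\{H=\eps^2\}$ are
non-degenerate, then there are at least $m\SB(M)$ of them, and hence at least
$\SB(M)$.
\end{Theorem}

\begin{Remark}
The bound $\SB(M)$ is \cite[Theorem 2.3]{GK1}, and $m\SB(M)$ is conjectured
in \cite[Remark 2.4]{GK1}. For surfaces the two agree, and the result is due
to Ginzburg, \cite{Gi}.
\end{Remark}

\subsection{The proofs of Theorems \ref{thm:min} and \ref{thm:magnetic}}
\label{sec:proof}
Both counts are consequences of the following reduction to finite dimensions.

\begin{Theorem}
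\label{thm:reduction}
In the setting of Section \ref{sec:min}, suppose that the eigenvalues
coincide at each point of $M$. For every sufficiently small $\eps>0$ there
are a smooth function $f\colon P\nu\to\R$ and an injective map from the
critical points of $f$ to the periodic orbits on $\{H=\eps^2\}$. A critical
point is non-degenerate whenever the corresponding orbit is.
\end{Theorem}

\begin{Remark}
A function on $P\nu$ whose critical points give periodic orbits is
constructed, by a different method, in \cite{Ke}. The last assertion, which
makes the Morse inequalities available, is not discussed there. Theorem
\ref{thm:reduction} takes the place of the auxiliary result on two-forms on
abstract circle bundles, \cite[Theorem 2.5]{GK1}, which we neither use nor
reprove.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose a complex structure on $TM$ compatible with $\omega$. Together with
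$J$, it makes $T_qW=T_qM\oplus\nu_q$ a Hermitian space in which
$\omega(u,u')=\langle iu,u'\rangle$, the brackets denoting the real inner
product. Let $\exp$ be the exponential map of any Riemannian metric on $W$.
Set $S^1=\R/\Z$, and let $\cL$ be the Hilbert manifold of loops $S^1\to W$ of
Sobolev class $H^1$.

\smallskip
\emph{Step 1: Small loops and their action.}
We write a loop in $T_qW$ as
$$
z(t)=\sum_{k\in\Z}e^{2\pi ikt}(x_k+y_k),\qquad x_k\in T_qM,\quad y_k\in\nu_q .
$$
The $H^1$-loops with $x_0=0$ form a Hilbert space $\Lambda_q$. These spaces
form a bundle $\Lambda\to M$, trivialized locally by unitary frames of $TM$
and $\nu$. For small $z\in\Lambda_q$ put $\Psi(z)=\exp_q\circ z\in\cL$. The
map $\Psi$ commutes with time shifts and is injective on the zero section.
Its differential at the origin of $\Lambda_q$ is
$$
T_qM\oplus\Lambda_q\to H^1(S^1,T_qW),\qquad
(\delta q,\delta z)\mapsto\delta q+\delta z,
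$$
which is an isomorphism, since $\delta q$ supplies the missing coefficient
$x_0$. By the inverse function theorem and the compactness of $M$, the map
$\Psi$ is a diffeomorphism from some neighborhood
$U=\{\|z\|_{H^1}<\mathrm{const}\}$ of the zero section onto an open subset of
$\cL$.

A loop $\gamma=\Psi(z)$ bounds the disc $D_\gamma$ given by
$(s,t)\mapsto\exp_q(sz(t))$, $0\le s\le 1$. On $\Psi(U)\times(0,\infty)$
consider the smooth, shift-invariant functional
$$
\cA(\gamma,T)=\int_{D_\gamma}\omega-T\int_0^1\big(H(\gamma)-\eps^2\big)\,dt .
$$
Since $\omega$ is closed, Stokes' formula gives
\begin{equation}
\label{eq:variation}
d\cA(\xi,\tau)=\int_0^1\omega\big(\xi,\dot\gamma-TX(\gamma)\big)\,dt
-\tau\int_0^1\big(H(\gamma)-\eps^2\big)\,dt .
\end{equation}
Thus $(\gamma,T)$ is critical exactly when $\dot\gamma=TX(\gamma)$ and the
function $H(\gamma)$, which is then constant, equals $\eps^2$.

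\smallskip
\emph{Step 2: Rescaling.}
From now on $z$ ranges over a bounded subset of $\Lambda$ and $\eps$ is so
small that $\eps z\in U$. On $T_qW$ define a closed two-form and a function
by
$$
\omega_\eps|_u=(\exp_q^*\omega)|_{\eps u},\qquad
H_\eps(u)=\eps^{-2}H(\exp_q\eps u).
$$
As $H$ and $dH$ vanish on $M$, Taylor's formula shows that both are smooth in
$(\eps,q,u)$ across $\eps=0$. Here $\omega_0$ is the constant form $\omega_q$
and, by \eqref{eq:hessian}, $H_0(x+y)=\pi a|y|^2$ with $a=a(q)$. The rescaled
action is
$$
F_\eps(z,T):=\eps^{-2}\cA(\Psi(\eps z),T)
=\int_{C_z}\omega_\eps-T\int_0^1\big(H_\eps(z)-1\big)\,dt ,
$$
where $C_z$ is the cone $(s,t)\mapsto sz(t)$. The right-hand side makes sense
at $\eps=0$, where Parseval's identity gives
\begin{equation}
\label{eq:limit}
F_0(z,T)=\pi\sum_k k|x_k|^2+\pi\sum_k(k-aT)|y_k|^2+T .
\end{equation}
For fixed $q$, the derivative of $F_\eps$ in the direction $(\zeta,\tau)$ is
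$$
\int_0^1\big(\omega_\eps|_z(\zeta,\dot z)-T\,dH_\eps|_z(\zeta)\big)\,dt
-\tau\int_0^1\big(H_\eps(z)-1\big)\,dt .
$$
This is the $L^2$-product of $(\zeta,\tau)$ with an element of
$L^2(S^1,T_qW)\times\R$. That element depends smoothly on $(\eps,q,z,T)$,
because composition with a smooth map is smooth on $H^1$ and multiplication
$H^1\times L^2\to L^2$ is continuous.

\smallskip
\emph{Step 3: The function $f$.}
Let $N_q\subset\Lambda_q$ be the subspace $\{y_1=0\}$, and let $\bar N_q$ be
its closure in $L^2$. A loop in $\Lambda_q$ with $y_1\neq0$ is uniquely of
the form
$$
z(t)=re^{2\pi it}v+w(t),\qquad v\in S\nu_q,\quad r>0,\quad w\in N_q .
$$
We regard $v\in S\nu$, which includes the point $q$, as a parameter, and
$n=(r,T,w)$ as the unknown. Let $G_\eps(v,n)\in\R^2\times\bar N_q$ be the
$L^2$-gradient of $F_\eps$ with respect to $n$. It is an orthogonal
projection of the element found in Step 2, and so it is smooth in
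$(\eps,v,n)$. By \eqref{eq:limit}, the components of $G_0$ along $r$, $T$,
$x_k$ ($k\ne0$) and $y_k$ ($k\neq 1$) are, respectively,
$$
2\pi(1-aT)r,\qquad 1-\pi a\Big(r^2+\sum_{k\neq1}|y_k|^2\Big),\qquad
2\pi kx_k,\qquad 2\pi(k-aT)y_k .
$$
They vanish at $n_0(v)=\big((\pi a)^{-1/2},\,1/a,\,0\big)$. The derivative of
$G_0$ in $n$ at this point is
\begin{gather*}
(\delta r,\delta T)\mapsto-2\pi ar\,(\delta T,\delta r),\\
\delta x_k\mapsto 2\pi k\,\delta x_k\quad(k\ne0),\qquad
\delta y_k\mapsto 2\pi(k-1)\,\delta y_k\quad(k\ne1).
\end{gather*}
The multipliers are non-zero and grow like $|k|$, so this is an isomorphism
$\R^2\times N_q\to\R^2\times\bar N_q$. Since $S\nu$ is compact, the implicit
function theorem provides an arbitrarily small $\rho>0$ with the following
property. For all small $\eps$ and all $v$, the map $G_\eps(v,\cdot)$ has
exactly one zero $n_\eps(v)$ within distance $\rho$ of $n_0(v)$, and this
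zero is smooth in $v$. We take $\rho$ so small that $r$ and $T$ stay
positive.

Fix such an $\eps>0$. Through $(z,T)\mapsto(\Psi(\eps z),T)$, the pairs
$(v,n)$ are coordinates on an open subset of $\cL\times\R$. Denote by
$h(v)=(\gamma_v,T_v)$ the point with coordinates $(v,n_\eps(v))$. By
construction,
\begin{equation}
\label{eq:partial}
\partial_n\cA=0\quad\text{at $h(v)$, for every $v\in S\nu$.}
\end{equation}
The coordinate $v$ is a smooth function of the loop, so $v\mapsto\gamma_v$ is
an injective immersion. The time shift by $\theta$ acts by
$(v,r,T,w)\mapsto(e^{2\pi i\theta}v,r,T,w(\cdot+\theta))$. It preserves
$F_\eps$ and the distance to $n_0$. Hence, by uniqueness,
\begin{equation}
\label{eq:equivariance}
h(e^{2\pi i\theta}v)=\big(\gamma_v(\cdot+\theta),T_v\big).
\end{equation}
Therefore $\cA\circ h$ descends to a smooth function $f$ on $P\nu$.

\smallskip
\emph{Step 4: Critical points.}
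The tangent space to $\cL\times\R$ at $h(v)$ is the sum of the $n$-directions
and the image of $dh$. By \eqref{eq:partial}, if $[v]$ is a critical point of
$f$, then $h(v)$ is a critical point of $\cA$. So $\gamma_v$ traces a
periodic orbit on $\{H=\eps^2\}$.

By \eqref{eq:equivariance} and injectivity,
$\gamma_{v'}=\gamma_v(\cdot+\theta)$ implies $v'=e^{2\pi i\theta}v$. With
$v'=v$, this shows that $\gamma_v$ is non-constant and traverses its orbit
once. Consequently, if two critical points $[v]$ and $[v']$ give the same
orbit, then their loops differ by a time shift, and $[v]=[v']$.

\smallskip
\emph{Step 5: Non-degeneracy.}
Let $[v]$ be a critical point whose orbit is non-degenerate, and write
$h(v)=(\gamma,T)$. Suppose that $\delta v\in T_vS\nu$ projects to the kernel
of the Hessian of $f$, and set $(\xi,\tau)=dh(\delta v)$. The linear form
$d^2\cA((\xi,\tau),\cdot)$ vanishes on the image of $dh$ by the choice of
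$\delta v$. It vanishes on the $n$-directions too, as one sees by
differentiating \eqref{eq:partial} along $\delta v$. Hence it is zero.

By \eqref{eq:variation}, this means that $\int_0^1dH(\xi)\,dt=0$ and that
$(\xi,\tau)$ solves the linearization of the equation
$\dot\gamma=TX(\gamma)$. In terms of the flow $\varphi^t$ of $X$, the latter
says that
$$
\xi(t)=d\varphi^{Tt}\xi(0)+\tau t\,X(\gamma(t)).
$$
The flow preserves $H$, so $dH(\xi(t))$ is constant and therefore zero. As
$\xi(1)=\xi(0)$, the vector $\xi(0)$ is tangent to the energy level and is
fixed by $d\varphi^T$ modulo $X$. Non-degeneracy of the orbit forces
$\xi(0)=cX(\gamma(0))$ for some $c\in\R$. Then
$\xi(t)=(c+\tau t)X(\gamma(t))$, and periodicity gives $\tau=0$. Thus $\xi$
is a constant multiple of $\dot\gamma$. By \eqref{eq:equivariance},
$\dot\gamma$ is the image of the generator of the circle action under the
immersion $v\mapsto\gamma_v$. Hence $\delta v$ is a multiple of this
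generator and projects to zero in $P\nu$. The Hessian of $f$ at $[v]$ is
therefore non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The function $f$ of Theorem \ref{thm:reduction} is a Morse function. By the
Morse inequalities, \cite[\S5]{Mi}, it has at least $\SB(P\nu;\F)$ critical
points, and these give distinct orbits. Let $e\in H^2(P\nu;\Z)$ be the Euler
class of $S\nu\to P\nu$. The classes $1,e,\ldots,e^{m-1}$ restrict to a basis
of the cohomology of each fiber $\CP^{m-1}$. By the Leray--Hirsch theorem,
\cite[Theorem 4D.1]{Ha}, they form a basis of $H^*(P\nu;\F)$ over
$H^*(M;\F)$. Hence $\SB(P\nu;\F)=m\SB(M;\F)$.

It remains to compare this bound with $\SB(S\nu)/2+1$ when the circle bundle
is non-trivial, that is, when $e\neq0$. The Gysin sequence gives
$\SB(S\nu)/2=\SB(P\nu)-\ell$, where $\ell$ is the rank of multiplication by
$e$ on $H^*(P\nu;\R)$. If $e$ is not a torsion class, then $\ell\geq1$ and we
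take $\F=\R$. Otherwise $H^2(P\nu;\Z)$ has $p$-torsion for some prime $p$.
Then $\SB(P\nu;\Z/p)>\SB(P\nu)$ by the universal coefficient theorem, and we
take $\F=\Z/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magnetic}]
The zero section $M$ is a symplectic Morse--Bott minimum of $H$ of
codimension $2m$. Along it we have $T_qW=T_qM\oplus T_q^*M$ and
$$
\omega\big((u,p),(u',p')\big)=\sigma(u,u')+p(u')-p'(u).
$$
So $\nu_q$ consists of the vectors $(u,-\sigma(u,\cdot))$. Using $u$ as a
coordinate on $\nu_q$, we find that $\omega|_\nu=-\sigma=-b\,g(I\cdot,\cdot)$
and $d^2H|_\nu=b^2g$. Thus $A=-bI$, and all eigenvalues at $q$ are equal to
$b(q)$. Theorem \ref{thm:min} now applies.
\end{proof}

\end{document}
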